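# Efficient Inference on Mixed-Frequency Forecasts When Factors Are Weak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence intervals for the conditional mean in a factor-MIDAS regression with $N$ predictors and $T$ low-frequency observations. The factors have strength $\lambda$ on an unknown set of $s$ predictors. We construct a forecast whose studentized error is asymptotically standard normal for a scalar target, any fixed number of factors, and estimated MIDAS weights. The only rate conditions are $\lambda\to\infty$, $\log N=o(T)$, and $s\log(\mathrm e+N/s)=o(T\lambda)$. The variance is asymptotically no larger than that of an oracle who knows the set, the loadings, and the error autocovariances. In Gaussian models the oracle constant cannot be improved, and when $\lambda=o(T)$ the last rate condition is necessary for attaining it. If the factors are pervasive on the subset, as in Hounyo and Li (2026), the subset may grow arbitrarily slowly and the factor estimates can be computed in polynomial time.

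*J.E.L. Codes:* C38, C53, C55.

## 1 Introduction

Factor-MIDAS regressions summarize a high-frequency panel by a few latent factors and use a weighted sum of their lags to predict a low-frequency variable (Marcellino and Schumacher, 2010). An interval for the conditional mean, or prediction target, must account for errors in both the coefficients and the latest factor estimates. With strong factors, Bai and Ng (2006) give such intervals at a single frequency, and Koh (2023) develops inference for the MIDAS coefficients.

Principal component analysis (PCA) tolerates moderately weak factors (Bai and Ng, 2023; Fan, Yan and Zheng, 2024), but can fail when most predictors are uninformative. Giglio, Xiu and Zhang (2023) therefore assume only that the factors are pervasive on an unknown subset of $N_0$ predictors, and screen the panel before extracting each factor. Hou, Gao and Tsay (2026) develop related screening for matrix predictors, with inference on coefficients after exact support recovery.

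The closest work is Hounyo and Li (2026), who combine screening with supervised scaling (SsPCA) in a MIDAS regression. Their central limit theorem, Theorem 4, has four limitations:

1. It selects $qN$ predictors with $\sqrt T\ll qN\ll N_0$. Hence it needs $N_0\gg\sqrt T$, and its factor error $(qN)^{-1/2}$ is of larger order than $N_0^{-1/2}$.
2. It assumes gaps between singular values and between consecutive screening statistics.
3. Its rank condition on the coefficients requires at least as many targets as factors.
4. Its variance formula treats the MIDAS weights as known.

Our main result removes all four limitations and attains the oracle variance. It also covers loadings that are individually small, and idiosyncratic errors that are serially and cross-sectionally correlated. Two lower bounds show that the variance and the strength condition are sharp. We use a different estimator, for a reason explained in Section 3.4. Our stochastic assumptions are primitive and are not nested with the high-level conditions of Hounyo and Li.

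Several ingredients come from earlier work. Learning projection weights on an initial sample follows Fan and Liao (2022). The factor scores are those of Bartlett (1937), and the covariance estimator follows Bickel and Levina (2008) and Fan, Liao and Mincheva (2013). The selection step adapts local search for D-optimal design (Fedorov, 1972; Madan et al., 2019) and greedy subset selection (Das and Kempe, 2011; Zhang, 2011). The complexity term $s\log(\mathrm e+N/s)$ is familiar from sparse PCA (Cai, Ma and Wu, 2013). What we add is a selection rule that captures all the information in the unknown subset without identifying its members, together with the resulting efficiency theory.

Section 2 presents the model and the procedure, Section 3 gives the theory, and Section 4 concludes. Proofs are in the appendices.

## 2 Methodology

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\max}$ for the largest absolute entry, and $\sigma_k$ for the $k$th singular value. The identity matrix is $\mathbb I$, and $\mathcal N$ is a standard normal variable. For $S\subset[N]$, $B_S$ contains the rows of $B$ in $S$. For a covariance matrix, $\Sigma_S$ is the principal submatrix. For positive definite matrices, $A\approx B$ means $(1-o_P(1))B\preceq A\preceq(1+o_P(1))B$. Put
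$$\ell(s)=s\log(\mathrm e+N/s).$$
This function is increasing, and $\ell(bs)\le b\ell(s)$ for $b\ge1$.

Limits are taken as $T\to\infty$. The distribution of the data may depend on $T$, while the generic constants $c,C>0$ do not. The conclusions are therefore uniform over classes in which the assumptions hold uniformly.

### 2.2 Model Setup

There are $m$ high-frequency periods per low-frequency period, and
$$x_\tau=\beta f_\tau+e_\tau,\qquad y_{t+h}=\sum_{j=0}^Ja_j'f_{mt-j}+a_w'w_t+\varepsilon_{t+h}=a'Z_t+\varepsilon_{t+h}.$$
Here $f_\tau\in\mathbb R^K$, $w_t\in\mathbb R^W$, and $Z_t=(f_{mt}',\dots,f_{mt-J}',w_t')'\in\mathbb R^d$. We observe $x_\tau$ for $\tau\le mT$ and $(y_t,w_t)$ for $t\le T$. The integers $K,J,W,m$ and $h\ge1$ are fixed. The prediction target is $\mu_T=a'Z_T$.

A MIDAS specification restricts $a$ to a fixed closed set $\mathcal M\subset\mathbb R^d$. Factors are identified only up to rotation, so we require that $a\in\mathcal M$ imply $(Ha_0,\dots,Ha_J,b)\in\mathcal M$ for every invertible $H$ and every $b\in\mathbb R^W$. A point is *regular* if $\mathcal M$ is a $C^2$ submanifold near it. The main examples are as follows.

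- Common exponential Almon weights give $a_j=b_j(\theta)\alpha$, with $\theta$ in a compact subset of $\mathbb R^2$. For $J\ge2$, points with $\alpha\ne0$ and interior $\theta$ are regular.
- Factor-specific weights give the closure of the set $a_j=\sum_kb_j(\theta_k)\alpha_k$, with $\alpha_k\in\mathbb R^K$.
- Unrestricted MIDAS (Foroni, Marcellino and Schumacher, 2015) gives $\mathcal M=\mathbb R^d$. Every point is regular, so this choice covers vanishing coefficients and unidentified weights.

For $r\ge0$, let $\beta^{(r)}=\mathbb I_{r+1}\otimes\beta$, and let $\Sigma^{(r)}$ be the covariance matrix of $(e_\tau',\dots,e_{\tau-r}')'$. On stacked objects, a subscript $S$ keeps the predictors in $S$ at all lags. Define
$$\lambda_S=\lambda_{\min}(\beta_S'\beta_S),\qquad \Lambda_r(S)=\beta_S^{(r)\prime}\big(\Sigma_S^{(r)}\big)^{-1}\beta_S^{(r)}.$$
Set $a_l=0$ for $l>J$, and write $\bar a=(a_0',\dots,a_r')'$, with length given by the context. For $r\ge J$, the Gauss–Markov theorem gives
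$$v_r(S):=\bar a'\Lambda_r(S)^{-1}\bar a=\min\Big\{\operatorname{Var}\Big(\sum_{l=0}^r\gamma_l'e_{\tau-l}\Big):\operatorname{supp}\gamma_l\subset S,\ \beta'\gamma_l=a_l\Big\}.\tag{1}$$
Thus $v(S):=v_{mT-1}(S)$ is the factor-estimation variance of an oracle who applies generalized least squares (GLS) to the entire history of the predictors in $S$.

### 2.3 Assumptions

**Assumption 1.** The process $(f_{mt},\dots,f_{mt-m+1},w_t,\varepsilon_t)$ is strictly stationary, with bounded moments of some order $k_0>4$. Its strong mixing coefficients are at most $Ck^{-b}$ for some $b>k_0/(k_0-4)$. Its natural filtration satisfies $E(\varepsilon_{t+h}\mid\mathcal F_t)=0$. We normalize $Ef_\tau f_\tau'=\mathbb I$, and $w_t$ contains the constant $1$. The matrices
$$Q=EZ_tZ_t',\qquad \Omega=\sum_{|k|<h}E(\varepsilon_{t+h}\varepsilon_{t+k+h}Z_tZ_{t+k}')$$
have eigenvalues bounded away from zero. So does the second-moment matrix of $(f_{mt}',\dots,f_{mt-r}')'$ for each fixed $r$.

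**Assumption 2.** The errors are $e_\tau=\sum_{l\ge0}\Psi_lu_{\tau-l}$, with $N\times N$ matrices $\Psi_l$. The $u_{i\tau}$ are independent of one another and of $(f,w,\varepsilon)$, with mean zero, variance one, and $E\exp(u_{i\tau}^2/C)\le2$. For some $\omega,\varrho\in(0,1)$ and all finite sequences $(\gamma_l)$,
$$\max_i\sum_j\big(|\Psi_{l,ij}|^\omega+|\Psi_{l,ji}|^\omega\big)\le C\varrho^l,\qquad \operatorname{Var}\Big(\sum_l\gamma_l'e_{\tau-l}\Big)\ge c\sum_l\|\gamma_l\|^2.$$

Write $\Gamma_l=Ee_\tau e_{\tau-l}'=\sum_k\Psi_{k+l}\Psi_k'$. By subadditivity of $|\cdot|^\omega$, the row and column sums of $|\Gamma_{l,ij}|^\omega$ are bounded. The absolute row and column sums of $\Psi_l$ and $\Gamma_l$ are at most $C\varrho^l$. Consequently,
$$\operatorname{Var}\Big(\sum_l\gamma_l'e_{\tau-l}\Big)\asymp\sum_l\|\gamma_l\|^2,\qquad c\,\mathbb I\otimes\beta_S'\beta_S\preceq\Lambda_r(S)\preceq C\,\mathbb I\otimes\beta_S'\beta_S.\tag{2}$$

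**Assumption 3.** We have $\|\beta\|_{\max}\le C$. The tuning sequence $L\to\infty$ satisfies $L\log(NT)/T\to0$. There is at least one nonrandom sequence of sets $I\subset[N]$ such that
$$\lambda_I\to\infty,\qquad \frac{L^2\ell(|I|)}{T\lambda_I}\to0.$$
Every such sequence is called *informative*.

A suitable $L$ exists whenever $\lambda_I\to\infty$, $\log N=o(T)$, and $\ell(|I|)=o(T\lambda_I)$. For $I=[N]$, the last condition is the usual PCA consistency condition $N=o(T\lambda_I)$.

The *pervasive case* is that in which some informative set has $\lambda_I\ge c|I|$. It corresponds to Assumption 2 of Hounyo and Li, with $N_0=|I|$. In that case $L=\{T/\log(NT)\}^{1/3}$ works for every $N_0\to\infty$, provided $\log N=o(T)$.

**Assumption 4.** The vector $a$ stays in a fixed compact set of regular points of $\mathcal M$.

### 2.4 Algorithm and Implementation

The following search ranks predictors by how much they add to the information about the factors.

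**Algorithm 1 (Stepwise selection).** The inputs are a loading matrix $B$, a positive definite matrix $\Sigma$, and an integer $s\ge1$. Put $M(S)=\mathbb I+B_S'\Sigma_S^{-1}B_S$ and start from $S=\emptyset$. Add an index if this raises $\log\det M(S)$ by more than $2/s$. Delete an index if this lowers it by less than $1/s$. Return $S$ when neither move is available.

Let $n=m\lceil T/L\rceil$. The matrices $\mathbf x,\mathbf f,\mathbf e$ have the first $n$ high-frequency observations as columns. Fix an integer $p\ge J$. Angle brackets $\langle\cdot\rangle$ denote averages over $(2n+p)/m<t\le T-h$, a range containing $T(1-o(1))$ periods.

**Algorithm 2 (Forecast and standard error).**

*S1. Pilot factors.* In the *exhaustive* version, all sets of at least $K$ predictors are candidates. In the *fast* version, the candidates are the outputs of Algorithm 1 with inputs $(\mathbf x\mathbf x_U'/n,\mathbb I,s)$, over all $K$-element sets $U$ and all $s\le N$, that have at least $K$ elements. Choose a candidate maximizing
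$$R(S)=\frac{\sigma_K^2(\mathbf x_S)}{n+\ell(|S|)},$$
and call the maximum $\hat R$. The rows of $\hat{\mathbf f}$ are $\sqrt n$ times the $K$ leading right singular vectors of the chosen $\mathbf x_S$.

*S2. Loadings and covariances.* Set $\hat B=\mathbf x\hat{\mathbf f}'/n$, $\hat{\mathbf e}=\mathbf x-\hat B\hat{\mathbf f}$, and
$$\delta=\hat R^{-1/2}+\{\log(NT)/n\}^{1/2}.$$
For $0\le l\le p$, obtain $\hat\Gamma_l$ from $n^{-1}\sum_{\tau=l+1}^n\hat e_\tau\hat e_{\tau-l}'$ by setting to zero the entries of absolute value at most $\delta^{1/2}$. Define $\hat B^{(r)},\hat\Sigma^{(r)},\hat\Lambda_r$ by substitution.

*S3. Selection.* For each $s\le NT$, run Algorithm 1 on $(\hat B^{(p)},\hat\Sigma^{(p)},s)$. Let $S_s$ contain the predictors selected at one or more lags. Take the largest $\hat s$ with
$$\sigma_K^2(\hat B_{S_{\hat s}})\ge L\ell(\hat s)/n,$$
and set $\hat S=S_{\hat s}$.

*S4. GLS scores.* For $r\in\{0,p\}$, let $A^{(r)}$ equal $(\hat\Sigma_{\hat S}^{(r)})^{-1}\hat B_{\hat S}^{(r)}$ on the selected rows and zero elsewhere. Put
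$$z_\tau=A^{(0)\prime}x_\tau,\qquad \hat Z_t=(z_{mt}',\dots,z_{mt-J}',w_t')',\qquad \hat F_t=A^{(p)\prime}(x_{mt}',\dots,x_{mt-p}')'.$$

*S5. Forecast.* Let $\hat a$ minimize $\langle(y_{t+h}-a'\hat Z_t)^2\rangle$ over $\mathcal M$. Over the same periods, regress $\sum_{j=0}^J\hat a_j'z_{mt-j}$ on $\hat F_t$ by least squares, obtaining $\hat b$. The forecast is
$$\hat\mu=\hat b'\hat F_T+\hat a_w'w_T.$$

*S6. Standard error.* Let $\hat Q=\langle\hat Z_t\hat Z_t'\rangle$. Let $\hat\Omega$ be the sample analogue of $\Omega$ based on $\hat Z_t$ and the residuals $y_{t+h}-\hat a'\hat Z_t$. With $\hat G$ a basis of the tangent space of $\mathcal M$ at $\hat a$, put $\hat\Pi=\hat G(\hat G'\hat Q\hat G)^{-1}\hat G'$ and
$$\hat\Phi=T^{-1}\hat Z_T'\hat\Pi\hat\Omega\hat\Pi\hat Z_T+\hat b'\hat\Lambda_p(\hat S)\hat b.$$

All steps are well defined with probability tending to one. The scores $z_\tau$ preserve the lag structure needed to impose $\mathcal M$. The second regression in S5 then exploits serial correlation in the errors. By Lemma 1, the fast version takes time polynomial in $N$ and $T$, apart from the fixed-dimensional minimization in S5.

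## 3 Asymptotic Theory

### 3.1 Recovery of All Factors

We first show that the selected set is asymptotically as useful as every informative set.

**Theorem 1.** *Suppose Assumptions 1–3 hold and $p$ is fixed. Use the exhaustive version of Algorithm 2 or, in the pervasive case, either version. With probability tending to one, the normalized weights*
$$A_r=A^{(r)}\big(\beta^{(r)\prime}A^{(r)}\big)^{-1},\qquad r\in\{0,p\},$$
*exist. Moreover:*

1. *$\lambda_{\hat S}\to_P\infty$ and $A_r'\Sigma^{(r)}A_r\approx\Lambda_r(\hat S)^{-1}$;*
2. *$\Lambda_p(I)\preceq(1+o_P(1))\Lambda_p(\hat S)$ for every informative $I$;*
3. *$\sup_{b\ne0}\|A_rb\|_{\max}/\|A_rb\|\to_P0$.*

Since $A_0'x_\tau=f_\tau+A_0'e_\tau$, all $K$ factors are recovered, whatever their relation to the target. No claim that $\hat S=I$ is needed, which is why no gap conditions appear.

**Remark 1 (Unknown $K$).** Compute $\hat R_k$ as in S1 for $k\le K_{\max}$, where $K_{\max}\ge K$ is fixed. For $k>K$ we have $\sigma_k(\mathbf x_S)\le\|\mathbf e_S\|$, so Lemma 2 gives $\hat R_k=O_P(1)$. Lemma 3 gives $\hat R_K\ge c\lambda_I/\{1+\ell(|I|)/n\}$. Take a threshold that diverges more slowly than this bound. The largest $k$ for which $\hat R_k$ exceeds it equals $K$ with probability tending to one. See Zhu (2019) for the limits of inference when both the number and the strength of factors are unrestricted.

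### 3.2 Inference on the Prediction Target

Let $G$ be a basis of the tangent space of $\mathcal M$ at $a$, and define
$$\Pi=G(G'QG)^{-1}G',\qquad \Phi_1=Z_T'\Pi\Omega\Pi Z_T,\qquad \Phi^*(I)=T^{-1}\Phi_1+v(I).$$
The first term of the oracle variance $\Phi^*(I)$ comes from nonlinear least squares on the true factors. The second comes from GLS with known loadings and autocovariances.

**Theorem 2.** *Suppose the conditions of Theorem 1 and Assumption 4 hold. Then*
$$\hat\Phi^{-1/2}(\hat\mu-\mu_T)\to_d\mathcal N.\tag{3}$$
*For every informative $I$,*
$$\hat\Phi\le(1+o_P(1))\Big\{T^{-1}\Phi_1+\Big(1+\frac{C_0}{p-J+1}\Big)v(I)\Big\}=O_P(T^{-1}+\lambda_I^{-1}).\tag{4}$$
*The constant $C_0$ depends only on the constants in Assumption 2, and can be taken as zero for serially uncorrelated errors. Given an informative $I$, if $p\to\infty$ sufficiently slowly, then (3) still holds and $\hat\Phi\le(1+o_P(1))\Phi^*(I)$.*

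The usual normal interval around $\hat\mu$ thus has asymptotically exact coverage. In the pervasive case its length is $O_P(T^{-1/2}+N_0^{-1/2})$, with no rate conditions beyond $N_0\to\infty$ and $\log N=o(T)$.

### 3.3 Optimality

By the *Gaussian model* we mean that $w_t=1$, the $f_\tau$ are i.i.d. $N(0,\mathbb I)$, the $\varepsilon_t$ are i.i.d. $N(0,\sigma^2)$, and $u$ is Gaussian, with all three sequences independent. Let $\tilde\mu$ denote an arbitrary estimator.

**Theorem 3.** *Consider the Gaussian model under Assumption 2, with $\lambda_{[N]}\to\infty$. Let $a^\circ$ be a regular point of $\mathcal M$. Even if $\beta$, $(\Psi_l)$, and $\sigma^2$ are known, every $\tilde\mu$ and every $z>0$ satisfy*
$$\limsup_{T\to\infty}\ \inf_{a\in\mathcal M,\ \|a-a^\circ\|\le T^{-1/4}}P_a\Big(|\tilde\mu-\mu_T|\le z\,\Phi^*([N])^{1/2}\Big)\le P(|\mathcal N|\le z).$$

If the predictors outside an informative $I$ have zero loadings and errors independent of those inside, then $\Phi^*([N])=\Phi^*(I)$. Theorem 2 then attains this bound. Applying Theorem 3 to the midpoint of an interval shows that no uniformly valid interval can be uniformly shorter by a fixed proportion.

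The next result concerns the strength condition.

**Theorem 4.** *Consider the Gaussian model with $K=1$, $J=0$, i.i.d. standard normal idiosyncratic errors, and known coefficients $a_0=1$, $a_w=0$. Let $\lambda\to\infty$ with $\lambda\le s\le N$. Let $\mathcal B$ consist of the vectors $\beta$ with at most $s$ nonzero entries, $\|\beta\|_{\max}\le2$, and $\|\beta\|^2\ge\lambda$. If $\ell(s)\ge c_0T\lambda$ for some $c_0>0$, then there are constants $\delta_0>0$ and $R<\infty$, depending only on $c_0$ and $m$, such that every $\tilde\mu$ satisfies*
$$\liminf_{T\to\infty}\sup_{\beta\in\mathcal B}E_\beta\min\{\lambda(\tilde\mu-\mu_T)^2,R\}\ge1+\delta_0.$$

Suppose $\lambda=o(T)$ and $\log N=o(T)$. If $\ell(s)=o(T\lambda)$, Theorem 2 bounds the same risk by $1+o(1)$. Otherwise Theorem 4 applies along a subsequence. In this range, the oracle variance is therefore uniformly attainable **if and only if** $\ell(s)=o(T\lambda)$.

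### 3.4 Comparison with SsPCA

*Estimated weights.* The error in $\hat\theta$ is of order $T^{-1/2}$, like that in the slope coefficients, and so enters $\Phi_1$. If $\Omega=\sigma^2Q$, then $E\Phi_1=\sigma^2\operatorname{rank}G$. With common Almon weights this equals $\sigma^2(K+W+2)$, whereas treating $\theta$ as known gives $\sigma^2(K+W)$.

*Small subsets.* Remark 1 of Hounyo and Li leaves open the regime in which the selected subset has size of order $\sqrt T$. Our forecast needs no bias correction there, or for smaller subsets. The attenuation bias in the coefficients is always negligible relative to the forecast standard error; see (A.6).

*Scaling.* Multiplying predictors by marginal slopes can destroy the rank condition on the loadings. Take independent standard normal factors and errors, with $K=2$, $m=1$, and $y_{t+h}=f_{1t}+\varepsilon_{t+h}$. Give half the predictors loadings $(1,1)$ and the others $(0,1)$. The second group is needed to separate $f_1$ from $f_2$. Yet its marginal slopes are uniformly $O_P(\sqrt{\log N/T})$, below every stopping threshold allowed by their condition (8). This is why Algorithm 2 selects by information about the factors.

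## 4 Conclusion

Valid inference on a mixed-frequency prediction target is possible with one target, several weak factors, and estimated lag weights. Under the stated conditions, ignorance of the informative subset, the loadings, and the error dependence has no first-order cost.

Three questions remain open here. We establish necessity of the strength condition only for $\lambda=o(T)$. We guarantee polynomial time only in the pervasive case. Finally, the results are asymptotic, and the cost of the initial sample in short macroeconomic series has not been assessed.

## Appendix A. Mathematical Proofs

Inequalities involving estimated quantities hold with probability tending to one. Constants may depend on the fixed $p$, except in Lemma 4.

### A.1 Proof of Theorem 1

*Step 1: Estimated information.* By (2) and Lemma 3, all principal submatrices of $\Sigma^{(p)}$ and $\hat\Sigma^{(p)}$ have eigenvalues in a fixed interval $[\kappa^{-1},\kappa]$. Their inverses agree up to a factor $1+o_P(1)$, uniformly in the submatrix. Write $\hat B=\beta H+\Delta$ as in Lemma 3, and put $H_r=\mathbb I_{r+1}\otimes H$.

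Suppose a possibly random set $S$ satisfies
$$1+\ell(|S|)/n=o_P\big(\max\{\lambda_S,\sigma_K^2(\hat B_S)\}\big).\tag{A.1}$$
Lemma 3 then gives $\|\Delta_Sb\|=o_P(1)\|\hat B_Sb\|$ uniformly in $b$. Hence
$$\hat\Lambda_r(S)\approx H_r'\Lambda_r(S)H_r.\tag{A.2}$$
Every informative set satisfies (A.1).

*Step 2: Selection.* Fix an informative $I$. Put
$$\epsilon_T=\frac{L^2\ell(|I|)}{T\lambda_I},\qquad k_T=\min\{\lfloor\epsilon_T^{-1/2}\rfloor,T\},\qquad s^*=k_T|I|\le NT.$$
Lemma 1 and the monotonicity of $M$ give $|S_s|\le Cs$ and
$$\hat\Lambda_p(I)\preceq(1+C/k_T)\{\mathbb I+\hat\Lambda_p(S_s)\}\qquad\text{for all }s\ge s^*.\tag{A.3}$$
By (A.2) for $I$, it follows that $\sigma_K^2(\hat B_{S_s})\ge c\lambda_I$ for all $s\ge s^*$. On the other hand,
$$L\ell(s^*)/n\le k_T\epsilon_T\lambda_I=o(\lambda_I).$$
Thus $s^*$ qualifies in S3, so $\hat s\ge s^*$ and $\sigma_K^2(\hat B_{\hat S})\ge c\lambda_I\to\infty$. The rule in S3 also gives
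$$\ell(|\hat S|)/n\le C\ell(\hat s)/n\le C\sigma_K^2(\hat B_{\hat S})/L.$$
Therefore $\hat S$ satisfies (A.1), and $\lambda_{\hat S}\to_P\infty$. The identity matrix in (A.3) is negligible at $s=\hat s$. Applying (A.2) to both sides proves part 2.

*Step 3: Normalized weights.* Suppress $r$, and write $A=A^{(r)}$ and $\hat\Lambda=\hat\Lambda_r(\hat S)=A'\hat B=A'\hat\Sigma A$. Then
$$A'\beta H=\hat\Lambda^{1/2}(\mathbb I-D)\hat\Lambda^{1/2},\qquad D=\hat\Lambda^{-1/2}A'\Delta\hat\Lambda^{-1/2}.$$
Since $\|A\hat\Lambda^{-1/2}\|\le C$ and $A$ is supported on $\hat S$, we have $\|D\|\le C\|\Delta_{\hat S}\|/\sigma_K(\hat B_{\hat S})=o_P(1)$. Hence $A'\beta$ is invertible, and
$$A_r'=H\hat\Lambda^{-1/2}(\mathbb I-D)^{-1}\hat\Lambda^{-1/2}A'.$$
Because $A'\Sigma A\approx\hat\Lambda$, we obtain $A_r'\Sigma A_r\approx H\hat\Lambda^{-1}H'\approx\Lambda_r(\hat S)^{-1}$. This proves part 1.

*Step 4: No dominant weight.* On the selected rows, a vector in the column space of $A_r$ has the form $\gamma=\hat\Sigma_{\hat S}^{-1}g$ with $g=\hat B_{\hat S}b$. The entries of $\hat B$ are bounded, so
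$$\|g\|_{\max}\le C\|g\|/\sigma_K(\hat B_{\hat S}),\qquad \|g\|\le\kappa\|\gamma\|.$$
Expand $\hat\Sigma_{\hat S}^{-1}=\kappa^{-1}\sum_{j\ge0}(\mathbb I-\hat\Sigma_{\hat S}/\kappa)^j$. Bound the first $k$ terms by absolute row sums and the rest in operator norm. This gives
$$\|\gamma\|_{\max}/\|\gamma\|\le C^k/\sigma_K(\hat B_{\hat S})+\kappa^2(1-\kappa^{-2})^k.$$
Let $T\to\infty$ and then $k\to\infty$ to obtain part 3. ∎

### A.2 Proof of Theorem 2

By the invariance of $\mathcal M$, replacing $A^{(r)}$ with $A_r$ changes neither $\hat\mu$ nor $\hat\Phi$, provided the last term of $\hat\Phi$ is written as $\hat b'A_p'\hat\Sigma^{(p)}A_p\hat b$. We use these coordinates. Then
$$\hat Z_t=Z_t+\eta_t,\qquad \hat F_t=F_t+\bar\eta_t,\qquad F_t=(f_{mt}',\dots,f_{mt-p}')',$$
where $\eta_t$ and $\bar\eta_t$ are linear in the idiosyncratic errors. Put
$$\Phi_2=\bar a'A_p'\Sigma^{(p)}A_p\bar a,\qquad \nu=\|A_0\|+\|A_p\|,\qquad \varsigma=T^{-1/2}+\Phi_2^{1/2}.$$
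By Theorem 1 and (2), both $\nu$ and $\varsigma$ are $o_P(1)$.

*Step 1: Decoupling.* Let $\mathcal G$ be generated by the whole process $(f,w,\varepsilon)$ and by $u_\tau$ for $\tau\le n$. The weights are $\mathcal G$-measurable. In each $e_\tau$ with $\tau>2n$, replace the innovations dated $n$ or earlier by an independent copy. The new errors have the same law and are independent of $\mathcal G$.

The expected sum of squared changes is at most $CNT\varrho^{2n}$. This is smaller than every power of $T^{-1}$, because $\log(NT)=o(n)$. The replacement therefore contributes only $o_P(T^{-1})$ to the bounds below, and we suppress it.

Conditionally on $\mathcal G$, sub-Gaussian moment bounds and (2) give
$$\langle\|\eta_t\|^4\rangle=O_P(\nu^4),\qquad \langle\eta_tg_t\rangle=O_P(\nu T^{-1/2}),\tag{A.4}$$
where $g_t$ is any coordinate of $(Z_t,F_t,\varepsilon_{t+h})$. The same bounds hold for $\bar\eta_t$. By (2) and part 1 of Theorem 1,
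$$\operatorname{Var}(a'\eta_t\mid\mathcal G)\le C\sum_{j=0}^Ja_j'(\beta_{\hat S}'\beta_{\hat S})^{-1}a_j\le C\Phi_2.$$
Also $\operatorname{Var}(\bar a'\bar\eta_t\mid\mathcal G)=\Phi_2$. Hence
$$\langle(a'\eta_t)^2\rangle+\langle(\bar a'\bar\eta_t)^2\rangle=O_P(\Phi_2).\tag{A.5}$$

*Step 2: The MIDAS regression.* Let $\zeta_T=\sqrt T\langle Z_t\varepsilon_{t+h}\rangle=O_P(1)$. Cauchy–Schwarz gives $\|\langle\eta_t\eta_t'a\rangle\|=O_P(\nu\Phi_2^{1/2})$. Together with (A.4), this yields
$$g:=\langle\hat Z_t(y_{t+h}-a'\hat Z_t)\rangle=T^{-1/2}\zeta_T+O_P(\nu\varsigma).\tag{A.6}$$
The mixing law of large numbers and (A.4) give $\hat Q=Q+o_P(1)$. Optimality of $\hat a$ implies $(\hat a-a)'\hat Q(\hat a-a)\le2g'(\hat a-a)$, so $\hat a-a=O_P(\varsigma)$.

By regularity, $\hat a-a=Gb+O_P(\varsigma^2)$ for some $b=O_P(\varsigma)$, and we may choose orthonormal bases with $\hat G=G+o_P(1)$. The first-order condition $\hat G'\{g-\hat Q(\hat a-a)\}=0$ now gives
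$$\hat a-a=T^{-1/2}\Pi\zeta_T+o_P(\varsigma).\tag{A.7}$$

*Step 3: The second regression.* Let $\tilde b=(\hat a_0',\dots,\hat a_J',0')'$. The dependent variable is $\tilde b'\hat F_t+\xi_t$, where $\xi_t=\hat a'\eta_t-\tilde b'\bar\eta_t$. By (A.4), (A.5), and (A.7),
$$\langle\xi_t^2\rangle=O_P(\varsigma^2),\qquad \langle F_t\xi_t\rangle=O_P(\nu T^{-1/2}),\qquad \langle\bar\eta_t\xi_t\rangle=O_P(\nu\varsigma).$$
The inverse of $\langle\hat F_t\hat F_t'\rangle$ is $O_P(1)$, so $\hat b=\tilde b+o_P(\varsigma)$. Consequently,
$$\hat\mu-\mu_T=T^{-1/2}Z_T'\Pi\zeta_T+\bar a'\bar\eta_T+o_P(\varsigma).\tag{A.8}$$

The intercept direction $\iota$ belongs to the tangent space. Thus $1=Z_T'\iota=Z_T'\Pi Q\iota$, which implies $\|\Pi Z_T\|\ge c$ and $\Phi_1\ge c$. The remainder in (A.8) is therefore $o_P(\Phi^{1/2})$, where $\Phi=T^{-1}\Phi_1+\Phi_2$.

*Step 4: Joint normality.* Suppose $\bar a\ne0$, and put $\gamma=A_p\bar a$. Given $\mathcal G$, the variable $\bar a'\bar\eta_T$ is a linear combination of independent innovations. Its coefficients are bounded by $C\|\gamma\|_{\max}$, and its variance is $\Phi_2\ge c\|\gamma\|^2$. By the Berry–Esseen inequality, the conditional distribution function of $U_T=\bar a'\bar\eta_T/\Phi_2^{1/2}$ is uniformly within $C\|\gamma\|_{\max}/\|\gamma\|=o_P(1)$ of the standard normal one. If $\bar a=0$, let $U_T$ be an independent standard normal variable.

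Pass to any subsequence along which $a,Q,\Omega$ converge and $(T\Phi_2,Z_T)$ converges in law to some $(\varphi,Z)$ in $[0,\infty]\times\mathbb R^d$. The array $Z_t\varepsilon_{t+h}$ has mean zero, bounded moments of order $k_0/2>2$, and mixing size $-k_0/(k_0-4)$. Its normalized sums have limiting variance $\Omega\succ0$. Under these conditions, the central limit theorem for mixing arrays (de Jong, 1997) gives $\zeta_T\to_d\zeta\sim N(0,\Omega)$.

Deleting the last $\lfloor\log T\rfloor$ summands changes $\zeta_T$ by $o_P(1)$. The remaining sum is separated by diverging gaps from both the initial sample and $Z_T$. It is also independent of $u$. Strong mixing therefore makes $\zeta$ independent of $(\varphi,Z)$. Since $T\Phi_2$, $Z_T$, and $\zeta_T$ are $\mathcal G$-measurable, $U_T$ converges jointly with them to an independent standard normal $U$. By (A.8),
$$\Phi^{-1/2}(\hat\mu-\mu_T)\to_d\frac{Z'\Pi\zeta+\sqrt\varphi\,U}{(Z'\Pi\Omega\Pi Z+\varphi)^{1/2}},$$
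where the ratio is read as $U$ if $\varphi=\infty$. Given $(\varphi,Z)$, this limit is standard normal. Every subsequence has a further subsequence of this kind, so the whole sequence converges to $\mathcal N$.

*Step 5: Studentization and efficiency.* By (A.4) and (A.7), the errors in $\hat Z_t$ and in the regression residuals have vanishing average fourth powers. Cauchy–Schwarz and the law of large numbers give $\hat\Omega=\Omega+o_P(1)$. Thus the first term of $\hat\Phi$ equals $(1+o_P(1))\Phi_1/T$.

For the second term, $\hat\Sigma^{(p)}\approx\Sigma^{(p)}$ and $\|A_p(\hat b-\bar a)\|=O_P(\nu\varsigma)$. It therefore equals $\Phi_2+o_P(\varsigma^2)$. Hence $\hat\Phi/\Phi\to_P1$, proving (3).

Theorem 1 gives $\Phi_2\le(1+o_P(1))v_p(I)$. Lemma 4 and (2) then prove (4). Both conclusions hold for every fixed $p$, and $C_0$ does not depend on $p$. A diagonal argument gives the final assertion. ∎

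### A.3 Proof of Theorem 3

Here $Q=\mathbb I$ and $\Omega=\sigma^2\mathbb I$. Let $G$ be an orthonormal tangent basis at $a^\circ$. Choose $a(b)\in\mathcal M$ so that, for each fixed $b$,
$$a(b)=a^\circ+\sigma Gb/\sqrt T+O(T^{-1}).$$
Put $\Lambda=\Lambda_{mT-1}([N])$, $v^\circ=\bar a^{\circ\prime}\Lambda^{-1}\bar a^\circ$, and $g=\Lambda^{-1}\bar a^\circ/\sqrt{v^\circ}$. If $v^\circ=0$, take any $g$ with $g'\Lambda g=1$. In either case, (2) gives
$$g'\Lambda g=1,\qquad \bar a^{\circ\prime}g=\sqrt{v^\circ},\qquad \|g\|^2\le C/\lambda_{[N]}\to0.$$

Fix $\chi=(b',\chi_0)'$. Draw a standard Gaussian factor path $f^\circ$, and add $\chi_0g$ to its coordinates $(f^\circ_{mT},\dots,f^\circ_1)$. Generate the data and the target from this shifted path and $a(b)$. The shift changes the law of the path by $o(1)$ in total variation. It therefore changes the probability in the theorem by $o(1)$.

Reveal $f^\circ$ to the statistician. Conditionally on it, the data are Gaussian with a covariance matrix that does not depend on $\chi$. After centering and whitening, their mean is $D\chi$ plus a remainder. The predictor block depends only on $\chi_0$, is exactly linear, and has information $g'\Lambda g=1$. The target block of $D$ acts only on $b$ and has rows $Z_t^{\circ\prime}G/\sqrt T$. Hence $D'D\to_P\mathbb I$. The squared norm of the remainder is $O_P(T^{-1}+\|g\|^2)$, so deleting it costs $o(1)$ in total variation.

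Put $k=(\sigma Z_T^{\circ\prime}G/\sqrt T,\sqrt{v^\circ})'$. The intercept ensures that $\|k\|^2\ge\sigma^2/T$. Direct expansion gives
$$\mu_T=a^{\circ\prime}Z_T^\circ+k'\chi+o_P(\|k\|),\qquad \Phi^*([N])=(1+o_P(1))\|k\|^2.$$

Now give $\chi$ the prior $N(0,R\mathbb I)$. In the linear Gaussian experiment, the posterior of $k'\chi$ is normal with variance
$$k'(D'D+R^{-1}\mathbb I)^{-1}k=(1+o_P(1))\frac{R}{R+1}\|k\|^2.$$
Among intervals of a given length, the centered one has the largest posterior probability. By dominated convergence in $\chi$, the prior average of the probability in the theorem has upper limit at most $P(|\mathcal N|\le z\sqrt{1+1/R})$. The prior probability that $\|a(b)-a^\circ\|\le T^{-1/4}$ tends to one. Letting $R\to\infty$ completes the proof. ∎

### A.4 Proof of Theorem 4

*Step 1: A prior on the loadings.* Fix $\vartheta\in(0,1/64]$, to be chosen below. Give the first $\lceil\lambda/3\rceil$ predictors equal loadings whose squares sum to $(1-\vartheta)\lambda$. For large $T$ these number at most $s/2$, leaving $N'\ge N/2$ predictors.

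Independently for each remaining predictor, let the loading be zero with probability $1-\pi$ and $\pm\rho$ with probability $\pi/2$ each, where
$$\pi=\frac{s}{4N},\qquad \rho^2=\frac{2\vartheta\lambda}{\pi N'}\le\frac{16\vartheta\lambda}{s}\le\frac14.$$
The number of nonzero random loadings has mean $\pi N'\in[s/8,s/4]$. With probability tending to one it lies between half and twice its mean, in which case $\beta\in\mathcal B$.

*Step 2: Information about $f_{mT}$.* Condition on $f=(f_1,\dots,f_{mT})'$ and integrate out the loadings. The predictor series are independent. Each series $x$ with a random loading has density $1-\pi+\pi h_f(x)$ relative to the standard Gaussian law, where
$$h_f(x)=\exp(-\rho^2\|f\|^2/2)\cosh(\rho x'f).$$
Under that Gaussian law, $E_0h_fh_g=\cosh(\rho^2f'g)$. Differentiate in $f_{mT}$ and $g_{mT}$, and set $g=f$. With $X=\rho^2\|f\|^2$, this gives
$$E_0(\partial h_f/\partial f_{mT})^2=\rho^2\sinh X+\rho^4f_{mT}^2\cosh X\le2\rho^2X\mathrm e^X.$$
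The density is at least $3/4$. The total Fisher information about $f_{mT}$ in these $N'$ series is therefore at most
$$\tfrac83N'\pi^2\rho^2X\mathrm e^X=\tfrac{16}3\vartheta\lambda\,\pi X\mathrm e^X.$$

Put $\bar X=mT\rho^2$ and $\vartheta'=16m\vartheta/c_0$. Since $\rho^2\le1/4$,
$$E(X\mathrm e^X)=\bar X(1-2\rho^2)^{-mT/2-1}\le2\bar X\mathrm e^{2\bar X}.$$
The hypothesis $\ell(s)\ge c_0T\lambda$ gives $\bar X\le\vartheta'\log(\mathrm e+N/s)$. The function $u^{-1}(\mathrm e+u)^{1/2}\log(\mathrm e+u)$ is bounded on $[1,\infty)$. Hence $\pi E(X\mathrm e^X)\le C\vartheta'$ whenever $\vartheta'\le1/4$.

Choose $\vartheta$ so small that the expected information in these series is at most $\vartheta\lambda/2$. The first block contributes $(1-\vartheta)\lambda$, and the observed targets do not involve $f_{mT}$. The total expected information is thus at most $(1-\vartheta/2)\lambda$.

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes mean squared error under a standard normal prior from below by $1/(1+\text{expected information})$. Apply it conditionally on the earlier factors, and then use Jensen's inequality. Every estimator $\check\mu$ satisfies
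$$\lambda E(\check\mu-\mu_T)^2\ge\frac{\lambda}{1+(1-\vartheta/2)\lambda}\ge1+\vartheta/2-o(1).\tag{A.9}$$

*Step 3: Truncation.* The first block supplies an estimator $\bar\mu$ with $V=\sqrt\lambda(\bar\mu-\mu_T)\sim N(0,1/(1-\vartheta))$. Let $\check\mu$ be the projection of $\tilde\mu$ onto $[\bar\mu-r/\sqrt\lambda,\bar\mu+r/\sqrt\lambda]$. Considering $|V|\le r$ and $|V|>r$ separately gives
$$\lambda(\check\mu-\mu_T)^2\le\min\{\lambda(\tilde\mu-\mu_T)^2,4r^2\}+4V^2\mathbf 1\{|V|>r\}.$$
Choose $r$ so that the last term has expectation at most $\vartheta/4$. The truncated loss is bounded, and the prior mass outside $\mathcal B$ vanishes. Thus (A.9) proves the claim with $R=4r^2$ and $\delta_0=\vartheta/4$. ∎

## Appendix B. Technical Lemmas and Their Proofs

**Lemma 1.** *Suppose $B$ has $k$ columns and $\Sigma$ has eigenvalues in $[\kappa^{-1},\kappa]$. Then $M(S)$ is increasing in $S$. Algorithm 1 stops after at most $2s\log\det(\mathbb I+B'\Sigma^{-1}B)$ moves. Its output satisfies*
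$$|S|\le2\kappa^2ks,\qquad M(I)\preceq(1+7\kappa^2|I|/s)M(S)\quad\text{for every }I.$$

*Proof.* For any $S$ and $I$, put $U=I\setminus S$. Block inversion gives
$$M(S\cup I)-M(S)=b'D^{-1}b,\tag{B.1}$$
where $b=B_U-\Sigma_{US}\Sigma_S^{-1}B_S$ and $D=\Sigma_U-\Sigma_{US}\Sigma_S^{-1}\Sigma_{SU}$. The Schur complement $D$ has eigenvalues in $[\kappa^{-1},\kappa]$. This proves monotonicity. Every move raises $\log\det M(S)-3|S|/(2s)$ by at least $1/(2s)$, which bounds the number of moves.

Now let $S$ be the output and $M=M(S)$. Let $b_i'$ denote the rows of $b$. Since no addition is available,
$$b_i'M^{-1}b_i/D_{ii}\le\mathrm e^{2/s}-1\le7/s.$$
By (B.1), $\operatorname{tr}[M^{-1}\{M(S\cup I)-M\}]\le7\kappa^2|I|/s$. Together with $M(I)\preceq M(S\cup I)$, this proves the matrix inequality.

Finally, let $P=\Sigma_S^{-1}$, and let $g_i'$ be the rows of $PB_S$. Deleting $i$ subtracts $g_ig_i'/P_{ii}$ from $M$. It therefore multiplies the determinant by $1-t_i$, where $t_i=g_i'M^{-1}g_i/P_{ii}$. Since no deletion is available, $t_i\ge1-\mathrm e^{-1/s}\ge1/(2s)$. But
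$$\sum_{i\in S}t_i\le\kappa^2\operatorname{tr}(M^{-1}B_S'PB_S)\le\kappa^2k.$$
The bound on $|S|$ follows. ∎

**Lemma 2.** *Under Assumptions 1–3, $\mathbf f\mathbf f'/n\to_P\mathbb I$. Put $\delta_n=\{\log(NT)/n\}^{1/2}$. With probability tending to one:*

1. *$\|\mathbf e_S\|^2\le C\{n+\ell(|S|)\}$ for all nonempty $S$;*
2. *$\|n^{-1}\sum_{\tau=l+1}^ne_\tau e_{\tau-l}'-\Gamma_l\|_{\max}\le C\delta_n$ for $0\le l\le p$;*
3. *$\|\mathbf e\mathbf f'/n\|_{\max}\le C\delta_n$.*

*Proof.* The first assertion is the mixing law of large numbers. By (2), $g'\mathbf eb$ is sub-Gaussian with a bounded constant for all unit vectors $g,b$.

For $|S|=s$, the norm $\|\mathbf e_S\|$ is at most twice the maximum of $g'\mathbf e_Sb$ over $1/4$-nets of sizes $9^s$ and $9^n$. There are at most $\exp\{2\ell(s)\}$ such sets. For large $C$, a union bound makes the failure probability in part 1 at most $\sum_{s\ge1}\exp\{-n-\ell(s)\}\to0$.

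Each entry of the sample autocovariance in part 2 is a quadratic form in $u$. By (2), its matrix has rank at most $n$ and norm at most $C/n$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) bounds the probability of a deviation $t$ from the mean by $2\exp\{-cn\min(t^2,t)\}$. The means form the matrix $(1-l/n)\Gamma_l$, so a union bound proves part 2. Part 3 follows from a sub-Gaussian union bound conditional on $\mathbf f$. ∎

**Lemma 3.** *Under the conditions of Theorem 1, let $I$ be informative, with $\lambda_I\ge c|I|$ if the fast version is used. With probability tending to one,*
$$\hat R\ge c\lambda_I/\{1+\ell(|I|)/n\}\to\infty.$$
*Moreover, $\hat B=\beta H+\Delta$, where $HH'\to_P\mathbb I$ and, with probability tending to one,*
$$\|\hat B\|_{\max}\le C,\qquad \|\Delta_S\|^2\le C\{1+\ell(|S|)/n\}\quad\text{for all nonempty }S.$$
*The largest absolute row sum of $\hat\Sigma^{(p)}-\Sigma^{(p)}$ is $o_P(1)$.*

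*Proof.* Work on the event of Lemma 2. Every row of $\mathbf x$ and $\mathbf e$ has norm at most $C\sqrt n$. Also,
$$\sigma_K(\mathbf x_I)\ge\sigma_K(\beta_I\mathbf f)-\|\mathbf e_I\|\ge c\sqrt{n\lambda_I}.$$
This proves the bound on $\hat R$ for the exhaustive version.

For the fast version, the Cauchy–Binet formula gives a $K$-element set $U\subset I$ with $\det(\beta_U)^2\ge(\lambda_I/|I|)^K\ge c$. Since the loadings are bounded, $\sigma_K(\beta_U)\ge c$. Lemma 2 then gives $\sigma_K(\mathbf f\mathbf x_U'/n)\ge c$. For $B=\mathbf x\mathbf x_U'/n$, we obtain
$$\sigma_K(B_I)\ge c\sqrt{\lambda_I}-C\{1+\ell(|I|)/n\}^{1/2}\ge c\sqrt{\lambda_I}/2.$$
By Lemma 1 with $s=|I|$, some candidate has $|S|\le2K|I|$ and $\sigma_K^2(B_S)\ge c\lambda_I$. Since $\sigma_K(B_S)\le C\sigma_K(\mathbf x_S)/\sqrt n$, the bound on $\hat R$ follows again. In both versions, $\delta\to_P0$.

Let $P$ and $\hat P$ project onto the row spaces of $\mathbf f$ and $\hat{\mathbf f}$. Both have rank $K$. For the set $S$ chosen in S1, $\mathbf x_S(\mathbb I-P)=\mathbf e_S(\mathbb I-P)$. Hence
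$$\|\hat P-P\|=\|\hat P(\mathbb I-P)\|\le\|\mathbf e_S\|/\sigma_K(\mathbf x_S)\le C\hat R^{-1/2}.$$
Take $H=\mathbf f\hat{\mathbf f}'/n$ and $\Delta=\mathbf e\hat{\mathbf f}'/n$. Then $HH'=\mathbf f\hat P\mathbf f'/n\to_P\mathbb I$. The bounds on $\hat B$ and $\Delta$ follow from $\|\hat{\mathbf f}\|=\sqrt n$ and Lemma 2.

Next,
$$\hat{\mathbf e}-\mathbf e=\beta\mathbf f(P-\hat P)-\mathbf eP-\mathbf e(\hat P-P).$$
Every row of this matrix has norm at most $C\delta\sqrt n$. The residual autocovariances are therefore within $C\delta$ of $\Gamma_l$, entry by entry.

Eventually $C\delta\le\delta^{1/2}/2$. A retained entry then has $|\Gamma_{l,ij}|\ge\delta^{1/2}/2$ and error at most $\delta^{1/2}/2$. A deleted entry has error $|\Gamma_{l,ij}|\le2\delta^{1/2}$. In both cases,
$$|\hat\Gamma_{l,ij}-\Gamma_{l,ij}|\le\min\{|\Gamma_{l,ij}|,2\delta^{1/2}\}\le|\Gamma_{l,ij}|^\omega(2\delta^{1/2})^{1-\omega}.$$
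Summing over any row or column proves the last assertion. ∎

**Lemma 4.** *Under Assumption 2, if $\lambda_S>0$ and $J\le p<mT$, then*
$$v_p(S)\le\{1+C_0/(p-J+1)\}v(S).$$
*The constant $C_0$ depends only on that assumption, and may be taken as zero for serially uncorrelated errors.*

*Proof.* Let $(\gamma_l)$ attain $v(S)$ in (1). For $J\le k\le p$, deleting the weights beyond lag $k$ leaves a feasible choice for $v_p(S)$. Let $c_k$ be the covariance between the retained and deleted parts of $\sum_l\gamma_l'e_{\tau-l}$. Then $v_p(S)\le v(S)+2|c_k|$. By the bound $\|\Gamma_l\|\le C\varrho^l$ and (2),
$$\sum_{k=J}^p|c_k|\le C\sum_{l<l'}(l'-l)\varrho^{l'-l}\|\gamma_l\|\|\gamma_{l'}\|\le C\sum_l\|\gamma_l\|^2\le Cv(S).$$
Averaging over $k$ proves the inequality. Without serial correlation, every $c_k$ is zero. ∎
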